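\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Zp{{\mathbb Z}_p}
\def\Fp{{\mathbb F}_p}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\uF{\underline{\mathcal F}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Zeroes of the $L$-series of $\tau$-sheaves]
{A Riemann--von Mangoldt formula for the $L$-series of $\tau$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uF$ be any $\tau$-sheaf with coefficients in $A=\Fp[T]$; for instance, the motive of a Drinfeld module of any rank over any finite extension of $\Fp(T)$. The work of B\"ockle and Goss bounds the number of zeroes of $L(\uF,s)$ from above. We prove the matching lower bound. For all $y$ in a dense open subset of $\Zp$, we count the zeroes of $x\mapsto L(\uF,x,-y)$ outside any disc, with bounded error, in terms of the digits of $y$. It follows that the Newton slopes have bounded multiplicity and that the zeroes have bounded degree over $\Fp((1/T))$. This is a weak form of the generalized Riemann hypothesis in characteristic $p$. No ordinarity or ramification hypothesis is needed.
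\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The classical count of the zeroes of an $L$-series has two halves. An upper bound follows from the growth of the function, while the asymptotic formula rests on the functional equation. The characteristic $p$ valued $L$-series of Goss have no known functional equation, and in general only the first half has been available for them. It comes from the logarithmic growth of the degrees of the special polynomials, proved by B\"ockle \cite{boc1} and extended to partial $L$-series by Goss \cite{go3}. In \cite{go3} Goss expresses the hope that these estimates will lead to a theory of the zeroes.

The model for such a theory is Wan's theorem \cite{wa1} that the zeroes of the zeta function of $\Fp[T]$ are simple and lie in $K=\Fp((1/T))$. Diaz-Vargas \cite{dv1} simplified the proof and Sheats \cite{sh1} extended it to all finite fields. B\"ockle \cite{boc2} treated a curve of genus one, and Kramer-Miller and Upton \cite{kmu1} treated the zeta functions of all ordinary curves. Luo and Hu \cite{lh1} have recently obtained related results for Pellarin's $L$-series. All of this work concerns objects of rank one.

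Goss \cite{go1} conjectured, for all $L$-series of arithmetic origin, that almost all zeroes are determined by their absolute values. He then found \cite{go2} that trivial zeroes produce counterexamples (see also \cite{go4}). The natural weakening, which these counterexamples leave intact, is that only \emph{boundedly many} zeroes share an absolute value. This forces the zeroes to have bounded degree over $K$, and is the analog of lying on a line. As far as we know, no such result, and no lower bound for the number of zeroes, has been proved for general Drinfeld modules of rank $2$.

In this paper we prove both for \emph{every} $\tau$-sheaf with coefficients in $\Fp[T]$ and every exponent $y=\sum y_ap^a$ in a dense open subset $\cU$ of $\Zp$. Our main result, Theorem \ref{main2}, says that for a Drinfeld module of rank $r$ over $\Fp(T)$, for example,
$$\#\{x\mid L(x,-y)=0,\ v(x)\leq p^n\}=\frac{r}{p-1}\,(y_0+\cdots+y_{n-1})+O(1)\,.$$
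Each ball in $\cU$ prescribes finitely many digits of $y$ and leaves all the others free. Since infinitely many zeroes are being counted, openness cannot be deduced from the continuity of $L(s)$. An exceptional set of $y$ is unavoidable (Example \ref{carlitz}). We do not determine it, we do not treat other rings $A$, and we do not prove that the zeroes generate a finite extension of $K$.

The proofs in rank one exhibit a single dominant term in a coefficient of the $L$-series. For a general sheaf we have no such term, because Frobenius may have a nilpotent part on cohomology. We argue instead as follows. The digits of $y$ are replaced by independent variables, as in the work of Pellarin \cite{pel1} and Perkins \cite{per1}; the resulting polynomials are easily seen to have nearly the largest possible degree. We place their top coefficients in $\Fp$-vector spaces whose dimension is bounded independently of the number of variables. We then show that substituting an \emph{arbitrary} string of high digits carries one of these spaces approximately onto another. The dimensions must therefore stabilize, and after that point no substitution can cause serious cancellation.

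We use the Dwork operator as in \cite{tw1}, \cite{an2} and \cite{kmu1}. As in Wan's proof, it is essential that a digit is at most $p-1$. The perturbation argument of Subsection \ref{truncate} is in the spirit of Levinson's theorem \cite{lev1} on linear differential systems.

\section{Review of the trace formula}\label{review}

\subsection{Notation}
Throughout, $A=\Fp[T]$, $k=\Fp(T)$, $\pi=1/T$ and $K=\Fp((\pi))$. We let $\C_\infty$ be the completion of an algebraic closure of $K$, with absolute value $|\cdot|$ and valuation $v$, where $v(\pi)=1$. A non-zero ideal $I$ of $A$ is identified with its monic generator, and $\langle I\rangle:=\pi^{\deg I}I$. For $s=(x,y)\in\C_\infty^\ast\times\Zp$ one sets $I^s:=x^{\deg I}\langle I\rangle^y$. To avoid signs we will study $L(x,-y)$.

For $y=\sum y_ap^a\in\Zp$ with $0\le y_a<p$, put $\ell_n(y):=y_0+\cdots+y_{n-1}$. For an integer $j\geq0$ let $\ell(j)$ be the sum of all its digits. Put $T_a:=T^{p^a}$, and let $[j]$ be the $\ell(j)$-tuple in which each $T_a$ occurs $j_a$ times. The sup norm of a polynomial on the polydisc of radius $R$ over $\C_\infty$ is written $\Vert\cdot\Vert_R$.

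Let $\mathcal K$ be a field containing $k$, let $r\ge1$ and $V:=\mathcal K[\theta]^r$, and let $V_n$ consist of the vectors of degree $<n$. Define $\mathcal K$-linear operators on $V$ by
$$\varphi\Big(\sum g_i\theta^i\Big):=\sum g_i\theta^{pi}\,,\qquad U\Big(\sum g_i\theta^i\Big):=\sum g_{pi}\theta^i\,.$$
Then $U\varphi=1$ and $V=\varphi(V)\oplus\cH$, where $\cH:=\ker U$. If $B$ is an $r\times r$ matrix over $\mathcal K[\theta]$ and $P$ is a prime of $A$ of degree $\delta$ with root $\zeta$, put $B_P:=B(\zeta^{p^{\delta-1}})\cdots B(\zeta^p)B(\zeta)$.

\begin{theorem}[Anderson \cite{an2}]\label{trace}
If $(p-1)n>\deg B$, then
$$\det(1-u\,UB\mid V_n)=\prod_{P\neq T}\det(1-u^{\deg P}B_P)^{-1}\,.$$
\end{theorem}

\noindent
(Anderson uses the Cartier operator, which is $U$ on $\theta V$, and takes the product over all $P$. The quotient $V/\theta V$ cancels the factor at $T$.)

\subsection{The Dirichlet series of a matrix}\label{matrix}
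Fix an $r\times r$ matrix $M$ over $\Fp[\pi][\theta]$ with $\det M\neq0$. Define $c_I\in\Fp[\pi]$ by
$$L_M(s):=\prod_{P\neq T}\det(1-P^{-s}M_P)^{-1}=\sum_Ic_II^{-s}\,,$$
and put
$$S_d(y):=\sum_{\deg I=d}c_I\langle I\rangle^y\,,\qquad s_d(\xi_1,\ldots,\xi_N):=\sum_{\deg I=d}c_I\,I(\xi_1)\cdots I(\xi_N)\,.$$
Thus $L_M(x,-y)=\sum S_d(y)x^{-d}$ and $s_d([j])=T^{dj}S_d(j)$. Moreover,
\begin{equation}\label{cong}
y\equiv y'\pmod{p^n}\quad\Longrightarrow\quad S_d(y)\equiv S_d(y')\pmod{\pi^{p^n}}\,.
\end{equation}

Let $\mu\geq0$ bound the degrees in $\theta$ of the entries of $M$ and $M^{-1}$. Put
$$\kappa(N):=\Big\lfloor\frac{N+\mu}{p-1}\Big\rfloor+1\,,\qquad F:=(\theta-\xi_1)\cdots(\theta-\xi_N)\,.$$
Theorem \ref{trace}, applied to $MF$, gives
\begin{equation}\label{charpoly}
\det(UMF-\lambda\mid V_{\kappa(N)})=\sum_{h\geq 0}\pm s_{r\kappa(N)-h}(\xi_1,\ldots,\xi_N)\,\lambda^h\,.
\end{equation}

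\begin{lemma}\label{generic}
{\rm 1.} If $d>r\kappa(N)$ then $s_d(\xi_1,\ldots,\xi_N)=0$.\\
{\rm 2.} If $d>r\kappa(\ell_n(y))$ then $v(S_d(y))\geq p^n$.\\
{\rm 3.} There is an integer $\nu\geq0$ such that, for every $N$, we have $s_d(\xi_1,\ldots,\xi_N)\neq0$ for some $d\geq r\kappa(N)-\nu$.
\end{lemma}

\begin{proof}
Part 1 follows from Theorem \ref{trace}, and Part 2 from Part 1 and (\ref{cong}). Let $d(N)$ be the largest $d$ with $s_d(\xi_1,\ldots,\xi_N)\neq0$. Taking the coefficient of $\xi_{N+1}^d$ shows that $d(N+1)\geq d(N)\geq0$. Choose a prime $P\neq T$, of degree $\delta$, with $\det M_P\neq0$. Adjoin $(p-1)\delta$ variables and set them equal to the roots $\zeta$ of $P$, each taken $p-1$ times. Now $\prod_\zeta I(\zeta)^{p-1}$ is $0$ if $P\mid I$ and is $1$ otherwise. So this operation removes the Euler factor at $P$; that is, it multiplies $\sum s_du^d$ by a polynomial of degree $r\delta$. Hence $d(N+(p-1)\delta)\geq d(N)+r\delta$, which gives Part 3.
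\end{proof}

By Part 2, $L_M(x,-y)$ is entire in $x^{-1}$.

\section{$L$-functions of $\tau$-sheaves}\label{ltau}

Let $X$ be a separated scheme of finite type over ${\rm Spec}(A)$. A $\tau$-sheaf $\uF$ on $X$ is a coherent sheaf $\mathcal F$ on $X\times{\rm Spec}(A)$ with an endomorphism $\tau$ that is $A$-linear and Frobenius-linear over $X$. A closed point $\mathfrak x$ of $X$ above the prime $P$ has the Euler factor $\det_k(1-u\tau\mid\mathcal F_{\mathfrak x}\otimes_Ak)^{-1}$, which is a function of $u^{\deg P}$. One substitutes $P^{-s}$ for $u^{\deg P}$ and multiplies over all $\mathfrak x$ to obtain $L(\uF,s)$; see \cite{boc1} or \cite{go3}.

\begin{prop}\label{reduce}
There are finitely many matrices $M_i$ as in Subsection \ref{matrix}, constants $b_i\in k^\ast$ and signs $\epsilon_i$ such that, apart from finitely many Euler factors,
$$L(\uF,x,y)=\prod_iL_{M_i}(b_ix,y)^{\epsilon_i}\,.$$
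\end{prop}

\begin{proof}
Extend the coefficients from $A$ to $k$, and let $f\colon X\to{\rm Spec}(A)$ be the structure map. We use the trace formula of B\"ockle and Pink \cite[Chapters 6 and 9]{bp1}. It states that the crystals $R^if_!\uF$ are represented by $\tau$-sheaves on ${\rm Spec}(A)$, almost all zero, and that the product of the Euler factors of $\uF$ above $P$ is the alternating product of their Euler factors at $P$.

We may therefore assume that $\mathcal F$ is a finitely generated $k[\theta]$-module, where $\theta$ is the coordinate on the base. Dividing by the torsion changes finitely many Euler factors. Passing to the submodule spanned by the image of $\tau^n$ also changes only finitely many, since $\tau$ is nilpotent on the quotient. For large $n$ the rank of this submodule is constant, so that $\tau$ acts on it by a matrix with non-zero determinant (or the submodule is zero). Finally, scaling the matrix by an element of $k^\ast$ clears its denominators and rescales $x$.
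\end{proof}

\begin{defn}\label{rank}
If $M_i$ has size $r_i$, we call $r(\uF):=\sum\epsilon_ir_i$ the \emph{rank} of $L(\uF,s)$.
\end{defn}

\begin{example}\label{drinfeld}
Let $k_1/k$ be finite and separable, and let $\uF$ come from a Drinfeld module, or an abelian $t$-module, of rank $r_1$ over $k_1$. Then $f$ is finite over a dense open set and one matrix suffices, with $\epsilon=+1$. Hence $r(\uF)=r_1[k_1:k]$.
\end{example}

\section{The top coefficients}\label{top}

In this section we fix $M$ and an integer $H\geq0$. We compute modulo $\lambda^{H+1}$, and estimate polynomials in $\lambda$ coefficient by coefficient. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $M$ and $H$. In particular they do \emph{not} depend on $N$.

\subsection{Pl\"ucker coordinates}\label{plucker}
Let $e_1,e_2,\ldots$ be the monomial basis of $\cH$, ordered first by degree and then by coordinate. Thus $e_{i+r}$ is the monomial of $\cH$ that follows $e_i$ in the same coordinate, and $\deg e_i=pi/(r(p-1))+O(1)$. For a partition $\alpha$ with at most $D$ parts put
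$$e_\alpha:=\bigwedge_{i=1}^De_{i+\alpha_{D+1-i}}\,,\qquad w_0(D):=\sum_{i=1}^D\deg e_i\,,\qquad w(\alpha):=\deg e_\alpha-w_0(D)\,,$$
where $\deg e_\alpha$ is the sum of the degrees of the factors. The value of $D$ will be clear from the context. The wedge $e_\alpha$ arises from $e_1\wedge\cdots\wedge e_D$ by replacing at most $\sqrt{|\alpha|}$ factors. So, uniformly in $D$,
\begin{equation}\label{wbound}
\max\{0,\,|\alpha|/r-\sqrt{|\alpha|}\}\leq w(\alpha)\leq2|\alpha|\,.
\end{equation}

If $\det B\neq0$, let $Q_B(G)$ be the polynomial part of $B^{-1}G$ for $G\in V$, and put $\Sigma_B:=1-\lambda\varphi Q_B$. Then $\Sigma_BB=B-\lambda\varphi$.

Let $D_M:=\deg\det M$, and fix $D_M$ vectors of $k[\theta]^r$ that give a basis of $V/MV$. Their multiples by $F$, together with the monomial vectors of degree $<N$, give a basis of $V/MFV$ for every value of $\xi=(\xi_1,\ldots,\xi_N)$. Put $D:=D_M+rN$, and let $\omega_N^0$ be the alternating $D$-form on $V/MFV$ that is $1$ on this basis.

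\begin{defn}\label{omega}
We set $\omega_N(G_1,\ldots,G_D):=\omega_N^0(\Sigma_{MF}^{-1}G_1,\ldots,\Sigma_{MF}^{-1}G_D)$ and write $\omega_N(e_\alpha)=\sum_h\omega_{N,\alpha,h}\lambda^h$. The $\omega_{N,\alpha,h}$ lie in $k[\xi_1,\ldots,\xi_N]$.
\end{defn}

Expand at $\theta=\infty$:
\begin{equation}\label{Ydef}
(MF)^{-1}=\theta^{\mu-N}\sum_{i\geq0}Y_i\theta^{-i}\,.
\end{equation}
Given $E'\ge0$, let $\cV_N$ be the $\Fp$-span of the products $\gamma\,{\bf h}_i(\xi)$ with $0\le i\leq E'$. Here ${\bf h}_i$ is the complete symmetric polynomial, and $\gamma$ is $1$ or an entry of one of the first $E'+1$ coefficients of $\theta^{-\mu}M^{-1}$. Then $\cV_N$ contains $1$ and the entries of $Y_0,\ldots,Y_{E'}$. We write $\cV_N^m$ for the span of all products of $m$ elements of $\cV_N$.

\begin{lemma}\label{laplace}
There are integers $E_\ast$ and $m$, depending only on $M$ and $H$, with the following property. For large $N$ there is $\gamma_N\in k^\ast$ with $v(\gamma_N)\leq CN$ such that, whenever $E'\geq E_\ast$ and $d\geq r\kappa(N)-H$,
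$$\gamma_N^{-1}s_d\in\sum_{h\leq H}\ \sum_{|\alpha|\leq E_\ast}\cV_N^m\,\omega_{N,\alpha,h}\,.$$
\end{lemma}

\begin{proof}
Put $B=MF$, $\kappa=\kappa(N)$, $t=(p-1)\kappa-N$ and $D'=rt-D_M$; both $t$ and $D'$ are bounded. We have $V_{p\kappa}=\varphi(V_\kappa)\oplus\langle e_1,\ldots,e_{D+D'}\rangle$ and $U(B-\lambda\varphi)=UB-\lambda$. So (\ref{charpoly}) is, up to sign, the determinant in $V_{p\kappa}$ of $(B-\lambda\varphi)V_\kappa$ together with $e_1,\ldots,e_{D+D'}$.

Write $Q_B=Q'+Q''$, where $Q'$ collects the terms of degree $<\kappa$. The operator $\Sigma':=1-\lambda\varphi Q'$ preserves $V_{p\kappa}$, and $\Sigma'B=B-\lambda\varphi$ on $V_\kappa$. Hence (\ref{charpoly}) equals
\begin{equation}\label{vol}
\pm\det\Sigma'\cdot{\rm vol}(\Sigma'^{-1}e_1,\ldots,\Sigma'^{-1}e_{D+D'})\,,
\end{equation}
where ${\rm vol}$ is the volume form on $V_{p\kappa}/BV_\kappa$ given by the monomial bases.

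Let $\mathcal O=\mathcal K[[1/\theta]]$. For $G\in V_{p\kappa}$, the vector $Q''G$ is the class of $B^{-1}G$ in
$$\theta^{\kappa-1+t}M^{-1}\mathcal O^r\big/\theta^{\kappa-1}\mathcal O^r\,.$$
This space has dimension $D'$ and does not depend on $\xi$. Choose $D'$ coefficients of $Q''G$ that are coordinates on it, and let $\eta^0$ be their wedge. Now $G\in BV_\kappa$ if and only if $G\in BV$ and $Q''G=0$. Hence $\omega_N^0\wedge\eta^0$, like ${\rm vol}$, is a non-zero volume form for every value of $\xi$. Both are polynomial in $\xi$, so ${\rm vol}=\gamma_N\,\omega_N^0\wedge\eta^0$ with $\gamma_N\in k^\ast$. To bound $\gamma_N$, take $\xi=0$ and evaluate on monomials. A non-zero value of ${\rm vol}$ is a minor of size $O(N)$ whose entries are polynomials in $\pi$ of bounded degree, so its valuation is at most $CN$. The values of $\omega^0_N\wedge\eta^0$ have valuation at least $-CN$. Thus $v(\gamma_N)\le CN$ after enlarging $C$.

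Put $\eta:=\eta^0\circ\Sigma'^{-1}$. Since $\Sigma_B^{-1}-\Sigma'^{-1}=\lambda\Sigma_B^{-1}\varphi Q''\Sigma'^{-1}$ factors through the linear forms that make up $\eta$, the expression (\ref{vol}) equals
$$\pm\gamma_N\det\Sigma'\cdot(\omega_N\wedge\eta)(e_1,\ldots,e_{D+D'})\,.$$

Say that the coefficient of $\theta^{p\kappa-i}$ in $G$ has depth $i$. By (\ref{Ydef}), the coefficient of $\theta^{\kappa-i}$ in $Q_BG$ involves only coefficients of $G$ of depth $\leq i+t+\mu$, and only the $Y_{i'}$ with $i'\leq i+t+\mu$. Put $i_0=2(t+\mu)$. It follows that $\varphi Q'$ preserves the subspace on which all coefficients of depth $\leq i_0$ vanish, is nilpotent there, and acts on the quotient by a matrix of bounded size. It also follows that $\eta$ factors through this quotient. So $\det\Sigma'$ and the values of $\eta$ on monomials are polynomials over $\Fp$, of bounded degree, in $\lambda$ and the entries of $Y_0,\ldots,Y_{i_0}$. In the Laplace expansion of $\omega_N\wedge\eta$, only the $\omega_N(e_\alpha)$ with $|\alpha|$ bounded can occur. The lemma follows.
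\end{proof}

\subsection{Substitution of high digits}
The next result is the heart of the paper.

\begin{prop}\label{key}
There are constants $N_0$ and $C$, and $\Fp$-subspaces $\cA_N\subset k[\xi_1,\ldots,\xi_N]$ for $N\geq N_0$, with the following properties.\\
{\rm 1.} We have $\dim\cA_N\leq C$, and $\gamma_N^{-1}s_d\in\cA_N$ for $d\geq r\kappa(N)-H$.\\
{\rm 2.} Let $N\geq N_0$, $R>1$ and $\varepsilon>0$ be given. Let $a_0$ be sufficiently large and put $K':=\Fp((1/T_{a_0-1}))$. Let $n\geq a_0$, let $0\leq j<p^n$ be divisible by $p^{a_0}$, put $N':=N+\ell(j)$, and let $\{\Psi_i\}$ be a basis of $\cA_{N'}$. Then for each $\Phi\in\cA_N$ there are $u_i\in K'$ with
$$\Big\Vert\Phi(\xi)-\sum u_i\Psi_i(\xi,[j])\Big\Vert_R\leq\varepsilon\,,\qquad v(u_i)\geq r\kappa(N')j-Cp^n\,.$$
\end{prop}

The proof occupies the rest of this section. Increasing $n$ by $H+1$, we assume that the last $H+1$ digits of $j$ are zero. We enlarge $R$ so that the zeroes of $\det M$ have absolute value $\leq R$, take $\mathcal K=\C_\infty$, and let $\xi$ range over the polydisc of radius $R$. We write $O_N(1)$ for a bound that may depend on $N$ and $R$. We write $o(1)$ for a quantity that tends to $0$ as $a_0\to\infty$, uniformly in $\xi$, $j$ and $n$. Put
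$$N_a:=N+\ell_a(j)\,,\qquad D_a:=D_M+rN_a\,,\qquad\sigma_a:=\frac{pN_a}{p-1}\,,$$
$$M_0:=MF\,,\qquad f:=\prod_a(1-\theta/T_a)^{j_a}\,,\qquad B:=M_0f\,.$$
The leading coefficient of $f$ is $f_\infty=\pm\pi^j$.

\subsubsection{Factoring the form}
For $a\ge a_0$ let $\psi_{a,i}(G)\in\C_\infty^r$ be the coefficient of $\vartheta_a^i$ in the expansion of $G$ in powers of $\vartheta_a:=\theta/T_a-1$. On $\theta^{c}$ its value is $\binom ciT_a^c$. We have $|Y_i|\leq CR^i$. Therefore, for large $a_0$,
\begin{equation}\label{laurent}
\text{the Laurent coefficients of $B^{-1}$ in $\vartheta_a$ are at most }|T_a|^{\mu+2-N_a}\,.
\end{equation}
We take $N_0>\mu+2$, so that this bound is $o(1)$.

Let ${\rm CT}_a$ denote the constant term in $\vartheta_a$. Define, recursively in the power of $\lambda$,
$$g_a(G):={\rm CT}_a\big(B^{-1}(G+\lambda g_{a+1}(G))\big)\,,\qquad\cL_a(G):=\big(\psi_{a,i}(G+\lambda g_{a+1}(G))\big)_{0\leq i<j_a}\,.$$
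Suppose that $G=(B-\lambda\varphi)g$ with $g\in V$. The function $\varphi(g)-g(T_{a+1})$ vanishes to order $p$ at $T_a$, while $B^{-1}$ has a pole there of order at most $p-1$. By induction on the power of $\lambda$ we get $g_a(G)=g(T_a)$, and hence $\cL_a(G)=0$.

Put $\rho:=R^{2p^H}$. For $G$ analytic on a disc about $0$ of radius between $R^2$ and $\rho$, let $Q_\ast G$ be the holomorphic part of $B^{-1}G$ on that disc. This operator has norm $O_N(1)$, and it differs from $Q_{M_0}$ by $o(1)$ because $f=1+o(1)$ there. Let $\cL_\ast(G)$ be the class of $(1-\lambda\varphi Q_\ast)^{-1}G$ in $V/M_0V$. It too vanishes on $(B-\lambda\varphi)V$.

By the Chinese remainder theorem, $\cL:=(\cL_\ast,(\cL_a)_a)$ is a map to $V/BV$, equal modulo $\lambda$ to the natural projection. Identify $V/BV$ with $\ker Q_B$, and let $\cY$ be the restriction of $\cL$ to this space. If $\Sigma_B^{-1}G=G_0+Bg$ with $G_0\in\ker Q_B$, then $G=G_0+(B-\lambda\varphi)g$. Thus
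\begin{equation}\label{LY}
\cL(G)=\cY(\Sigma_B^{-1}G\bmod BV)\,.
\end{equation}

We claim that $\det\cY=1+o(1)$. For $G\in\ker Q_B$ the rational vector $q=B^{-1}G$ vanishes at infinity. So $q=q_\ast+\sum q_a$, where $q_\ast$ has its poles in the disc of radius $R$ and $q_a$ is a polynomial in $\vartheta_a^{-1}$ without constant term. Measure $q_\ast$ by its sup on $|\theta|=R^2$, measure $q_a$ by its coefficients, and let $\Vert q\Vert$ be the maximum. Then $|{\rm CT}_a(q)|\leq\Vert q\Vert$, so $|g_a(G)|\le\Vert q\Vert$. The $a$-component of $(\cY-1)q$ is the principal part of $\lambda B^{-1}g_{a+1}(G)$ at $T_a$, which is $o(1)\Vert q\Vert$. The $\ast$-component depends only on $Q_\ast G=\sum q_a$, and is $O_N(1)\Vert q\Vert$. So $\cY-1$ has the block form
$\left(\begin{smallmatrix}0&O_N(1)\\ o(1)&o(1)\end{smallmatrix}\right)$, with first block of fixed size. This proves the claim.

Let $\Lambda_a$ be the wedge of the $rj_a$ components of $\cL_a$. Let $\Delta$ be the confluent Vandermonde determinant
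$$\Delta:=\det\big(\psi_{a,i}(\theta^c)\big)_{i<j_a,\ c<\ell(j)}=\pm\prod_aT_a^{j_a(j_a-1)/2}\prod_{a<b}(T_b-T_a)^{j_aj_b}\,.$$
The form $\omega^0_{N'}$, at $(\xi,[j])$, is $\pm1$ on the basis consisting of the monomial vectors of degree $<\ell(j)$ and of $f/f_\infty$ times our basis of $V/M_0V$. Evaluating $\cL\bmod\lambda$ on this basis and using (\ref{LY}), we obtain
\begin{equation}\label{factor}
\Omega_{a_0}\wedge\Lambda_{a_0}\wedge\cdots\wedge\Lambda_{n-1}=\pm\Delta^rf_\infty^{-D_{a_0}}\,\omega_{N'}\big|_{(\xi,[j]),\ \lambda\mapsto\lambda/f_\infty}\,.
\end{equation}
Here $\Omega_{a_0}$ is $\omega_N^0\circ\cL_\ast$ divided by $\det\cY\cdot\det(f\mid V/M_0V)=1+o(1)$. Consequently
\begin{equation}\label{initial}
|\Omega_{a_0}(e_\alpha)|\leq O_N(1)\rho^{w(\alpha)}\,,\qquad\Omega_{a_0}(e_\alpha)=\omega_N(e_\alpha)+o(1)\ \text{ for each fixed }\alpha\,.
\end{equation}
From now on all forms are restricted to $\cH$.

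\subsubsection{The terms without $\lambda$}
For a $D$-form $\Omega$ and $\varrho\geq1$ put $|\Omega|_\varrho:=\sup_\alpha|\Omega(e_\alpha)|\varrho^{-w(\alpha)}$. This is non-increasing in $\varrho$. If $\psi$ is a component of some $\psi_{a,i}$, then
\begin{equation}\label{wedge}
|\Omega\wedge\psi|_{|T_a|}\leq|T_a|^{\deg e_{D+1}}|\Omega|_{|T_a|}\,.
\end{equation}
Let $J_a:=\Lambda_a\bmod\lambda$; it is the wedge of the components of the $\psi_{a,i}$ with $i<j_a$.

\begin{lemma}\label{band}
For $a_0\leq a\leq n$ there are vectors $z_i^{(a)}\in\cH$, with coefficients in $K'$, such that $z_i^{(n)}=e_i$ and the following hold.\\
{\rm 1.} The difference $z_i^{(a)}-e_i$ is a combination of $e_{i+r},e_{i+2r},\ldots$, in which the coefficient of $e_{i'}$ is at most $|T_a|^{\deg e_i-\deg e_{i'}}$.\\
{\rm 2.} We have $\psi_{a,c}(z_i^{(a)})=0$ for $c<j_a$.\\
{\rm 3.} For $a<n$ put $\hat z_i^{(b)}:=T_a^{-\deg e_i}z_i^{(b)}$, where $b=a,a+1$. Then $\hat z_i^{(a)}=\sum_{t=0}^{j_a}c_{i,t}\hat z^{(a+1)}_{i+rt}$, with $c_{i,0}=1$, $|c_{i,t}|\leq1$ and $|c_{i,j_a}|=1$. Moreover $J_a(\hat z_1^{(a+1)},\ldots,\hat z^{(a+1)}_{rj_a})$ is a unit.
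\end{lemma}

\begin{proof}
We use descending induction on $a$. By Part 1 for $a+1$, the relevant coordinate of $\psi_{a,c}(\hat z_i^{(a+1)})$ reduces to $\binom{\deg e_i}{c}$ in the residue field. Since $j_a\leq p-1$, any $j_a$ consecutive integers prime to $p$ are distinct modulo $p$. So the corresponding $j_a\times j_a$ matrix of binomial coefficients is invertible over $\Fp$. Cramer's rule now gives the $c_{i,t}$, and $c_{i,j_a}$ is a quotient of two such determinants. Part 1 follows from Part 3.
\end{proof}

Define $z^{(a)}_\alpha$ as $e_\alpha$ was defined, and put $Z_a:=\prod_{a_0\leq b<a}T_b^{w_0(D_{b+1})-w_0(D_b)}$. The \emph{coordinates at $a$} of a $D_a$-form $\Omega$ with $|\Omega|_{|T_{a-1}|}<\infty$ are
$$x(\alpha):=Z_a^{-1}T_{a-1}^{-w(\alpha)}\,\Omega(z_\alpha^{(a)})\,.$$
The passage from $e_\alpha$ to $z_\alpha^{(a)}$ is unitriangular with respect to $w$, with $(\alpha,\beta)$ entry at most $|T_a|^{w(\alpha)-w(\beta)}$. The same is then true of its inverse. Hence, writing $\Vert\cdot\Vert$ for the sup norm,
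\begin{equation}\label{norms}
|\Omega|_{|T_{a-1}|}=|Z_a|\,\Vert x\Vert\,,\qquad|\Omega|_{|T_a|}\leq|Z_a|\sup_\alpha|x(\alpha)|\,|T_a|^{-w(\alpha)/2}\,.
\end{equation}

Let $x'=\Theta_ax$ be the coordinates at $a+1$ of $\Omega\wedge J_a$. By (\ref{wedge}) we have $\Vert\Theta_a\Vert\leq1$. Evaluate $\Omega\wedge J_a$ on $\hat z_\alpha^{(a)}\wedge\hat z_1^{(a+1)}\wedge\cdots\wedge\hat z_{rj_a}^{(a+1)}$, first using Part 2 of Lemma \ref{band} and then using Part 3. This gives
$$(T_{a-1}/T_a)^{w(\alpha)}x(\alpha)=c_\alpha x'(\alpha)+\sum_{|\beta|<|\alpha|}c_{\alpha\beta}\,x'(\beta)\,,$$
with $c_\alpha,c_{\alpha\beta}\in K'$, $|c_\alpha|=1$ and $|c_{\alpha\beta}|\leq1$. So, for $E\leq D_{a_0}$, the map $\Theta_a$ induces an invertible map on the coordinates with $|\alpha|\leq E$. On these coordinates (\ref{wbound}) gives
\begin{equation}\label{inverse}
\Vert\Theta_a^{-1}\Theta_{a+1}^{-1}\cdots\Theta_{b-1}^{-1}\Vert\leq|T_b|^{2E}\,.
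\end{equation}

\subsubsection{The terms with $\lambda$}
The coefficient of $\lambda^h$ in $\cL_a$ is a combination of components of the $\psi_{a+h,i}$. For $h\geq1$ its coefficients are products of $h$ Laurent coefficients of $B^{-1}$, taken at $T_{a+1},\ldots,T_{a+h}$. Since
$$p^h\sigma_a-(p+p^2+\cdots+p^h)N_a=\sigma_a\,,$$
the bound (\ref{laurent}) shows that each such coefficient $c$ satisfies
\begin{equation}\label{size}
|c|\,|T_{a+h}|^{\sigma_a}\leq|T_a|^{\sigma_a+C}\,.
\end{equation}

Expand each $\Lambda_a$ in powers of $\lambda$. A term of $\Lambda_{a_0}\wedge\cdots\wedge\Lambda_{b-1}$ then takes a power $\lambda^{h_a}$ from each $\Lambda_a$. Call $c\le b$ a \emph{cut} of this term if $a+h_a<c$ for all $a<c$. Let $\Omega_b$ be the sum of those terms of $\Omega_{a_0}\wedge\Lambda_{a_0}\wedge\cdots\wedge\Lambda_{b-1}$ that have $b$ as a cut, and let $\sum_hx_b^{(h)}\lambda^h$ be its coordinates at $b$. As the last $H+1$ digits of $j$ vanish, $\Omega_n$ is the left side of (\ref{factor}).

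Sort the terms of $\Omega_b$ by their last cut $a<b$. If $a=b-1$ then $h_{b-1}=0$. Otherwise $h_a+\cdots+h_{b-1}\geq b-a-1\geq1$, so that $b-a\leq H+1$. We obtain a recurrence
\begin{equation}\label{recur}
x_b^{(h)}=\Theta_{b-1}x_{b-1}^{(h)}+\sum_{b-H-1\leq a<b}\ \sum_{h'<h}\Pi_{a,b,h-h'}\,x_a^{(h')}\,.
\end{equation}
Each $\Pi_{a,b,h}$ is given by wedging with a combination of products of boundedly many linear forms, taken at the points $T_a,\ldots,T_{b-1}$. Apply (\ref{wedge}) to these forms in increasing order of the points. Since $\deg e_i=\sigma_a+O(1)$ for $D_a<i\leq D_b$, the estimates (\ref{size}) and (\ref{norms}) give
\begin{equation}\label{Pi}
\Vert\Pi_{a,b,h}x\Vert\leq|T_a|^C\sup_\alpha|x(\alpha)|\,|T_a|^{-w(\alpha)/2}\,.
\end{equation}
By (\ref{initial}) we have $\Vert x_{a_0}^{(h)}\Vert\leq|T_{a_0}|$ for large $a_0$. Induction on $h$ then gives
\begin{equation}\label{apriori}
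\Vert x_a^{(h)}\Vert\leq|T_a|^C\qquad\text{for all }a\,.
\end{equation}

Let $\Pi'_{a,b,h}$ be the operator obtained by discarding from (\ref{Ydef}) the $Y_i$ with $i>E'$. The same estimates show two things. First, the matrix entries of $\Pi'_{a,b,h}$ are homogeneous polynomials of degree $h$ in the entries of $Y_0,\ldots,Y_{E'}$; their coefficients lie in $K'$, do not depend on $\xi$, and are at most $|T_a|^C$. Secondly, since $R^2\leq|T_{a_0}|$,
\begin{equation}\label{Pitrunc}
\Vert\Pi_{a,b,h}-\Pi'_{a,b,h}\Vert\leq|T_a|^{C-E'/2}\,.
\end{equation}

\subsubsection{Truncation}\label{truncate}
Let $C_0$ be twice the largest of the constants in (\ref{Pi}), (\ref{apriori}) and (\ref{Pitrunc}). Put $E_H:=E_\ast$. Given $E_h$, put $W_h:=C_0+p^{H+1}(4E_h+1)$. By (\ref{wbound}) we can choose $E_{h-1}\geq W_h$ such that $|\alpha|>E_{h-1}$ implies $w(\alpha)\geq2W_h$. Finally choose $E'\geq E_\ast$ with $E'\geq2W_h$ for all $h$, and take $N_0\geq E_0$. These choices depend only on $M$ and $H$.

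The \emph{truncated recurrence} is obtained from (\ref{recur}) by replacing $\Pi$ with $\Pi'$ and keeping only the coordinates $x^{(h)}(\alpha)$ with $|\alpha|\leq E_h$. Its solutions satisfy $\tilde x_n=\Theta\tilde x_{a_0}$ for a matrix $\Theta$ that is block triangular in $h$, with diagonal blocks $\Theta_{n-1}\cdots\Theta_{a_0}$. By (\ref{inverse}), $\Theta$ is invertible. The $(h,h')$ block of $\Theta^{-1}$ consists of homogeneous polynomials of degree $h-h'$ in the entries of $Y_0,\ldots,Y_{E'}$. Their coefficients lie in $K'$, do not depend on $\xi$, and are at most $|T_n|^C$.

Let $\tilde x$ be the solution with $\tilde x_n=x_n$ on the retained coordinates, and let $\mathbf d_a:=x_a-\tilde x_a$ on those coordinates. We claim that
\begin{equation}\label{close}
\Vert\mathbf d_a^{(h)}\Vert\leq|T_a|^{-2E_h-1}\qquad\text{for all $a$ and $h$.}
\end{equation}
Assume this for all $h'<h$. The difference $\mathbf d_b^{(h)}-\Theta_{b-1}\mathbf d^{(h)}_{b-1}$ is a sum of terms of three kinds. They come from the discarded coordinates of $x_a^{(h')}$, from $\Pi-\Pi'$, and from $\mathbf d_a^{(h')}$, where $h'<h$ and $a\ge b-H-1$. By our choices each is at most
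$$|T_a|^{C_0-W_h}\leq|T_b|^{-4E_h-1}\,.$$
Solving backwards from $\mathbf d_n=0$ and using (\ref{inverse}) gives (\ref{close}).

Now (\ref{close}) and (\ref{initial}) show that, for $|\alpha|\leq E_h$,
\begin{equation}\label{result}
\omega_{N,\alpha,h}(\xi)=T_{a_0-1}^{w(\alpha)}\,(\Theta^{-1}x_n)^{(h)}(\alpha)+o(1)\,.
\end{equation}
On the other hand, (\ref{factor}) gives
\begin{equation}\label{final}
x_n^{(h')}(\beta)=\pm Z_n^{-1}\Delta^rf_\infty^{-D_{a_0}}\cdot T_{n-1}^{-w(\beta)}f_\infty^{-h'}\cdot\omega_{N',\beta,h'}(\xi,[j])\,.
\end{equation}
The scalars here lie in $K'$, and
\begin{align*}
v(Z_n^{-1}\Delta^rf_\infty^{-D_{a_0}})&=\sum_ap^aj_a\big(r\sigma_a-r(N_a-N)-rN+O(1)\big)\\
&=\sum_ap^aj_a\Big(\frac{rN_a}{p-1}+O(1)\Big)=r\kappa(N')j+O(p^n)\,.
\end{align*}

With $m$ as in Lemma \ref{laplace}, we define
$$\cA_N:=\sum_{h\leq H}\ \sum_{|\alpha|\leq E_h}\cV_N^{\,m+H-h}\,\omega_{N,\alpha,h}\,.$$
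Part 1 of Proposition \ref{key} is then clear. For Part 2, multiply (\ref{result}) by an element of $\cV_N^{m+H-h}$ and substitute (\ref{final}). The multiplier of $\omega_{N',\beta,h'}(\xi,[j])$ is then a $K'$-combination of elements of $\cV_N^{m+H-h'}$. Finally,
$$\sum_i{\bf h}_i(\xi)u^i=\prod_a(1-T_au)^{j_a}\sum_i{\bf h}_i(\xi,[j])u^i\,.$$
So every element of $\cV_N$ is a $K'$-combination of elements of $\cV_{N'}$ evaluated at $(\xi,[j])$, with coefficients at most $|T_n|^{E'}$. This gives Part 2 for a spanning set of the finite space $\cA_N$, and hence for all of it. Proposition \ref{key} is proved.\qed

\section{The main theorem}\label{main}

\subsection{Stabilization}
We keep the matrix $M$ of Subsection \ref{matrix}.

\begin{prop}\label{compare}
For each $H$ there are constants $N_1$ and $C_1$ with the following property. Given $N\geq N_1$ and $b\geq0$, there are an integer $j_0\geq0$ divisible by $p^b$ with $\ell(j_0)=N$, and constants $a_0>b$ and $C_2$, such that the following hold whenever $n\geq a_0$, $0\leq j<p^n$, $p^{a_0}\mid j$ and $d\geq r\kappa(N+\ell(j))-H$.\\
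{\rm 1.} For every integer $j'\geq0$ with $\ell(j')\leq N$,
$$v(S_d(j_0+j))\leq v(S_d(j'+j))+C_2n\,.$$
{\rm 2.} If $s_d$ is non-zero as a polynomial in $N+\ell(j)$ variables, then
$$v(S_d(j_0+j))\leq C_1p^n+C_2n\,.$$
\end{prop}

\begin{proof}
Let $N\geq N_0$. The set $\cA_N$ is finite. So we can choose $b\leq b_1<\cdots<b_N$ such that no non-zero element of $\cA_N$ vanishes at $(T_{b_1},\ldots,T_{b_N})$. This point is $[j_0]$, where $j_0:=\sum p^{b_i}$. The residue field of $K$ is $\Fp$, so $\cA_N$ has a basis $\{\Phi_i\}$ for which the valuations of the $\Phi_i([j_0])$ are distinct.

Apply Proposition \ref{key} with $R\ge|T_{b_N}|$ and $\varepsilon<\min|\Phi_i([j_0])|$. Take $a_0$ so large that these valuations are also distinct modulo $p^{a_0-1}$. Let $\Phi_i'$ be the resulting approximation to $\Phi_i$. For all $u_i\in K'$ we then have
\begin{equation}\label{orth}
\Big|\sum u_i\Phi'_i([j_0])\Big|=\max_i|u_i|\,|\Phi_i([j_0])|\,.
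\end{equation}
In particular the $\Phi_i'$ are linearly independent over $K'$. They lie in the image of the $K'$-linear map
$$\cA_{N'}\otimes_{\Fp}K'\to K[\xi_1,\ldots,\xi_N]\,,\qquad\Psi\mapsto\Psi(\xi,[j])\,,$$
where $N'=N+\ell(j)$. Hence $\dim\cA_{N'}\geq\dim\cA_N$. As $\ell(j)$ is arbitrary, the sequence $\dim\cA_N$ is non-decreasing. It is bounded, so it is constant for $N\geq N_1$.

For such $N$ the map above is injective, and the $\Phi_i'$ are a basis of its image. Let $\Psi\in\cA_{N'}$ and write $\Psi(\xi,[j])=\sum u_i\Phi_i'$. By (\ref{orth}) there is $c>0$, independent of $j$, $n$ and $\Psi$, with
\begin{equation}\label{lower}
|\Psi([j_0],[j])|\geq c\max|u_i|\geq c^2\Vert\Psi(\xi,[j])\Vert_1\,.
\end{equation}
If $\Psi\neq0$, one of its coordinates in a basis of $\cA_{N'}$ lies in $\Fp^\ast$. The coordinates of the $\Phi_i'$ are bounded by Proposition \ref{key}. Hence
\begin{equation}\label{lower2}
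\min v(u_i)\leq-r\kappa(N')j+Cp^n\,.
\end{equation}

Now take $\Psi=\gamma_{N'}^{-1}s_d$. By Lemma \ref{generic} we may suppose that $d\leq r\kappa(N')$, as otherwise $s_d=0$ and there is nothing to prove. Then $d$ and $N'$ are at most a constant times $n$. We have $s_d([j_0],[j])=T^{d(j_0+j)}S_d(j_0+j)$, so Part 2 follows from (\ref{lower}), (\ref{lower2}) and $v(\gamma_{N'})\leq CN'$.

For Part 1, consider $\prod t_i^d\cdot s_d(1/t_1,\ldots,1/t_N,[j])$. This polynomial in $t_1,\ldots,t_N$ has the same coefficients as $s_d(\xi,[j])$. Set $\ell(j')$ of the $t_i$ equal to the inverses of the entries of $[j']$, and the others equal to $0$. The value is $T^{dj}S_d(j'+j)$. Thus $|T^{dj}S_d(j'+j)|\leq\Vert s_d(\xi,[j])\Vert_1$, and Part 1 follows from (\ref{lower}).
\end{proof}

\subsection{Counting the zeroes}
For a function $L(s)$ that is meromorphic in $x^{-1}$, let $\cN_y(\sigma)$ be the number of zeroes minus the number of poles of $x\mapsto L(x,-y)$ with $v(x)\leq\sigma$, counted with multiplicity.

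\begin{theorem}\label{main1}
Let $L=L_M$. Every ball in $\Zp$ contains a ball on which
$$\cN_y(p^n)-\frac{r\,\ell_n(y)}{p-1}$$
is bounded, uniformly in $y$ and in $n\geq0$.
\end{theorem}

\begin{proof}
Let the given ball be $i+p^b\Zp$ with $0\leq i<p^b$. Multiplying $M$ by $\prod_a(1-\pi^{p^a}\theta)^{i_a}$ replaces $S_d(y)$ with $S_d(i+y)$. So we may assume that $i=0$. In this proof, implied constants are independent of $y$ and $n$.

Let $\nu$ be as in Lemma \ref{generic}, and let $C_1$ be the constant of Proposition \ref{compare} for $H=\nu$. Choose $t\ge1$ with $p^t>C_1+1$. Choose $N$ so large that Proposition \ref{compare} applies both to $H=\nu$ with $N^-:=N-(p-1)t$ variables, and to $H=\nu+2rt$ with $N$ variables. Let $j_0^-$ and $j_0$ be the two integers that it provides, and let $a_0$ serve for both. Our ball is $j_0+p^{a_0}\Zp$.

Let $y$ lie in this ball and let $n$ be large. Let $j$ and $j^+$ be the least non-negative residues of $y-j_0$ modulo $p^n$ and $p^{n+t}$. By Lemma \ref{generic} there is $d\geq r\kappa(N^-+\ell(j))-\nu$ such that $s_d\neq0$ in $N^-+\ell(j)$ variables. Part 2 of Proposition \ref{compare} gives
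$$v(S_d(j_0^-+j))\leq C_1p^n+O(n)<p^{n+t}\,.$$
Let $j''$ be the least non-negative residue of $j-j^+$ modulo $p^{n+t}$. It is divisible by $p^n$, so $j':=j_0^-+j''$ has $\ell(j')\leq N$. Also $j'+j^+\equiv j_0^-+j\pmod{p^{n+t}}$. By (\ref{cong}), $S_d(j'+j^+)$ has the same valuation as $S_d(j_0^-+j)$.

We have $d\geq r\kappa(N+\ell(j^+))-\nu-2rt$. So Part 1 of Proposition \ref{compare} applies, and gives $v(S_d(j_0+j^+))\leq C_1p^n+O(n)$. Since $y\equiv j_0+j^+\pmod{p^{n+t}}$, we conclude that for all large $n$
\begin{equation}\label{nonvanish}
v(S_d(y))\leq(C_1+1)p^n\quad\text{for some}\quad d\geq d_n-O(1)\,,\qquad d_n:=\frac{r\,\ell_n(y)}{p-1}\,.
\end{equation}

Put $g(\sigma):=\max_d\big(d\sigma-v(S_d(y))\big)$. This function is convex, and by the theory of Newton polygons its right derivative is $\cN_y(\sigma)$. By (\ref{nonvanish}) we have $g(p^n)\geq(d_n-O(1))p^n$. Conversely, let $S_d(y)\neq0$ with $d>r\kappa(\ell_n(y))$, and let $c\geq0$ be the largest integer with $d>r\kappa(\ell_{n+c}(y))$. Then $d\leq d_n+rc+O(1)$, while $v(S_d(y))\geq p^{n+c}$ by Lemma \ref{generic}. Since $rc-p^c$ is bounded above and all $v(S_d(y))\ge0$, we get
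$$g(p^n)=(d_n+O(1))p^n\,.$$
As $0\leq d_{n+1}-d_n\leq r$, the chords of $g$ over $[p^{n-1},p^n]$ and $[p^n,p^{n+1}]$ both have slope $d_n+O(1)$. The number $\cN_y(p^n)$ lies between these two slopes. This proves the theorem for large $n$, and small $n$ follow because $\cN_y$ is non-decreasing.
\end{proof}

\begin{theorem}\label{main2}
Let $\uF$ be a $\tau$-sheaf on a separated scheme of finite type over $A=\Fp[T]$, and let $L=L(\uF,s)$. There is a dense open set $\cU\subseteq\Zp$ such that, for each compact subset of $\cU$, there is a constant $C$ for which the following hold for all $y$ in that subset and all $n\geq0$.\\
{\rm 1.} We have
$$\Big|\cN_y(p^n)-\frac{r(\uF)\,\ell_n(y)}{p-1}\Big|\leq C\,.$$
{\rm 2.} The function $x\mapsto L(\uF,x,-y)$ has at most $C$ zeroes and poles with $p^n<v(x)\leq p^{n+1}$, and at most $C$ with $v(x)\leq1$, counted with multiplicity.\\
{\rm 3.} Every zero and pole has degree at most $C$ over $K$.
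\end{theorem}

\begin{proof}
For each matrix $M_i$ of Proposition \ref{reduce}, the union of the balls furnished by Theorem \ref{main1} is open and dense. Let $\cU$ be the intersection of these finitely many sets. Parts 1 and 2 hold for each $L_{M_i}$, because $\ell_{n+1}(y)-\ell_n(y)\leq p-1$. They are unaffected by rescaling $x$, and finitely many Euler factors contribute boundedly many zeroes and poles. Finally, $L(\uF,x,-y)$ is defined over $K$. So the conjugates over $K$ of a zero or pole are again zeroes or poles of the same valuation, and the multiplicity is divisible by the inseparable degree. Thus Part 3 follows from Part 2.
\end{proof}

\begin{cor}\label{special}
Let $L(\uF,s)$ be entire. As the integer $j\geq0$ ranges over a compact subset of $\cU$, the special polynomial $L(\uF,\pi^jx,-j)$ has degree $r(\uF)\ell(j)/(p-1)+O(1)$ in $x^{-1}$, and its zeroes, trivial or not, have bounded order. If $r(\uF)>0$ and $y\in\cU$ is not a non-negative integer, then $L(\uF,x,-y)$ has infinitely many zeroes.
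\end{cor}

\begin{proof}
Let $n\to\infty$ in Part 1 of Theorem \ref{main2}, and use Part 2.
\end{proof}

\begin{cor}\label{tame}
For $y\in\cU$, the maximal tamely ramified subextension of the field generated over $K$ by the zeroes of $L(\uF,x,-y)$ is finite.
\end{cor}

\begin{proof}
By Part 3 of Theorem \ref{main2}, its Galois group has finite exponent. The tame Galois group of $K$ is an extension of one procyclic group by another, so any such quotient is finite.
\end{proof}

\section{Complements}\label{complements}

Goss \cite{go1} conjectured that the whole separable part of the field in Corollary \ref{tame} is finite. The corollary reduces this, for $y\in\cU$, to a question about wild ramification. The next example shows that some restriction on $y$ is needed in Theorem \ref{main2}.

\begin{example}\label{carlitz}
Let $M=1-\pi\theta$, which is the motive of the Carlitz module up to scaling. Then $c_I=\langle I\rangle$ for $I$ prime to $T$. So $L_M(x,1)=1-x^{-1}$, although $\ell_n(-1)=(p-1)n$. The counting formula therefore fails at $y=-1$. At $y=p^n-1$ there are at most two zeroes, so the error is not uniformly bounded near $-1$ either.
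\end{example}

\begin{rem}\label{vadic}
Theorem \ref{main2} also holds for the interpolations at the finite primes of degree one, on each component of their domain. By translation we may take the prime to be $T$. For $I$ prime to $T$, let $I^\ast$ be the monic polynomial whose roots are the inverses of those of $I$. Then the $1$-unit $I/I(0)$ is $\langle I^\ast\rangle$ with $\pi$ replaced by $T$. The Euler factor of $\theta^eM(1/\theta)$ at $P^\ast$ is that of $M$ at $P$, twisted by $((-1)^{\deg P}P(0))^{-e}$. Take $e\geq\mu$ in the appropriate class modulo $p-1$, and rescale. The $T$-adic series is then of the form treated in Theorem \ref{main1}, with $T$ in place of $\pi$.
\end{rem}

\begin{rem}\label{fq}
Over a non-prime field ${\mathbb F}_q$ a digit may be as large as $q-1$, and the binomial determinants in Lemma \ref{band} can vanish. Already for the zeta function this case requires the delicate combinatorics of \cite{sh1} or \cite{kmu1}.
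\end{rem}

Our balls are found by choosing widely spaced digits, so the proof gives no useful estimate for the measure of $\cU$. On the other hand, the only failure of the counting formula that we know is the infinite carry of Example \ref{carlitz}, which occurs at negative integers $y$.

\begin{question}\label{ques}
Does the counting formula hold, with a constant depending on $y$, for every $y\in\Zp$ that is not a negative integer? Do the zeroes have bounded degree over $K$ for every $y$ without exception?
\end{question}

\begin{thebibliography}{KMU1}

\bibitem[An1]{an2} {\sc G.\ Anderson:} An elementary approach to $L$-functions mod $p$, {\it J.\ Number Theory} {\bf 80} (2000) 291-303.

\bibitem[Boc1]{boc1} {\sc G.\ B\"ockle:} Global $L$-functions over function fields, {\it Math.\ Ann.} {\bf 323} (2002) 737-795.

\bibitem[Boc2]{boc2} {\sc G.\ B\"ockle:} The distribution of the zeros of the Goss zeta-function for $A={\mathbb F}_2[x,y]/(y^2+y+x^3+x+1)$, {\it Math.\ Z.} {\bf 275} (2013) 835-861.

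\bibitem[BP1]{bp1} {\sc G.\ B\"ockle, R.\ Pink:} {\it Cohomological Theory of Crystals over Function Fields}, EMS Tracts in Mathematics {\bf 9} (2009).

\bibitem[DV1]{dv1} {\sc J.\ Diaz-Vargas:} Riemann hypothesis for $\Fp[T]$, {\it J.\ Number Theory} {\bf 59} (1996) 313-318.

\bibitem[Go1]{go1} {\sc D.\ Goss:} A Riemann hypothesis for characteristic $p$ $L$-functions, {\it J.\ Number Theory} {\bf 82} (2000) 299-322.

\bibitem[Go2]{go2} {\sc D.\ Goss:} The impact of the infinite primes on the Riemann hypothesis for characteristic $p$ valued $L$-series, in: {\it Algebra, Arithmetic and Geometry with Applications}, Springer (2004) 357-380.

\bibitem[Go3]{go3} {\sc D.\ Goss:} Applications of non-Archimedean integration to the $L$-series of $\tau$-sheaves, {\it J.\ Number Theory} {\bf 110} (2005) 83-113.

\bibitem[Go4]{go4} {\sc D.\ Goss:} Zeroes of $L$-series in characteristic $p$, arXiv:math/0601717.

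\bibitem[KMU1]{kmu1} {\sc J.\ Kramer-Miller, J.\ Upton:} Zeros of the Goss zeta function, arXiv:2312.01264.

\bibitem[Le1]{lev1} {\sc N.\ Levinson:} The asymptotic nature of solutions of linear systems of differential equations, {\it Duke Math.\ J.} {\bf 15} (1948) 111-126.

\bibitem[LH1]{lh1} {\sc J.\ Luo, S.\ Hu:} Newton polygons and exceptional zeros of Pellarin $L$-series, arXiv:2612.34748.

\bibitem[Pel1]{pel1} {\sc F.\ Pellarin:} Values of certain $L$-series in positive characteristic, {\it Ann.\ of Math.} {\bf 176} (2012) 2055-2093.

\bibitem[Per1]{per1} {\sc R.\ Perkins:} An exact degree for multivariate special polynomials, arXiv:1402.4000.

\bibitem[Sh1]{sh1} {\sc J.\ Sheats:} The Riemann hypothesis for the Goss zeta function for ${\mathbb F}_q[T]$, {\it J.\ Number Theory} {\bf 71} (1998) 121-157.

\bibitem[TW1]{tw1} {\sc Y.\ Taguchi, D.\ Wan:} $L$-functions of $\varphi$-sheaves and Drinfeld modules, {\it J.\ Amer.\ Math.\ Soc.} {\bf 9} (1996) 755-781.

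\bibitem[Wa1]{wa1} {\sc D.\ Wan:} On the Riemann hypothesis for the characteristic $p$ zeta function, {\it J.\ Number Theory} {\bf 58} (1996) 196-212.

\end{thebibliography}
\end{document}
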